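\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[The Neumann problem of Monge-Amp\`ere equations]
{A short proof of the Liouville theorem for the Neumann problem of
Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jian and Tu proved that a convex viscosity solution of $\det D^2u=1$ in the
half-space, with $D_nu=ax_1$ on the boundary, is a quadratic polynomial if $n=2$,
if $a=0$, or if $u$ grows at most quadratically on $\{x_1=x_n=0\}$. We give a short
proof of this theorem. A volume count bounds the normal derivative on large
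sections. Two applications of the maximum principle and the interior Harnack
inequality then show that the normal derivative is linear. No blow-up limit,
boundary Schauder estimate or iteration is needed.
\end{abstract}

\maketitle

\section{Introduction}

Entire convex solutions of $\det D^2u=1$ are quadratic polynomials, by the theorem
of J\"orgens, Calabi and Pogorelov \cite{Jo,Ca,P}; see also \cite{CY,CL}. Its
analogues in a half-space classify the blow-up limits that occur in boundary
regularity theory. For Dirichlet data, results of this kind are found in
\cite{JW,S2}.

This paper concerns the Neumann problem
\begin{equation}\label{problem}
\begin{cases}
\det D^2u=1 & \text{in } \R^n_+=\{(x',x_n):\ x_n>0\},\\
D_nu=ax_1 & \text{on } \partial\R^n_+,
\end{cases}
\end{equation}
where $n\ge2$ and $a\in\R$. For $n\ge3$ we consider the growth condition
\begin{equation}\label{growth}
\limsup_{z\in\R^{n-2},\ |z|\to\infty}\frac{u(0,z,0)}{|z|^2}<\infty .
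\end{equation}

Solutions are understood as in \cite{JT}. A convex function
$u\in C(\overline{\R^n_+})$ is a \emph{viscosity subsolution} of \eqref{problem} if,
whenever $\varphi\in C^2(\overline{\R^n_+})$ is convex and $u-\varphi$ has a local
maximum at $y\in\overline{\R^n_+}$, we have
\[
\det D^2\varphi(y)\ge1\ \text{ if } y_n>0,\qquad
D_n\varphi(y)\ge ay_1\ \text{ if } y_n=0 .
\]
A \emph{supersolution} satisfies the opposite inequalities at local minima, and a
\emph{solution} has both properties.

We give a new proof of the main theorem of Jian and Tu \cite[Theorem 1.1]{JT}.

\begin{Theorem}\label{main}
A viscosity solution $u$ of \eqref{problem} is a quadratic polynomial in each of the
following cases: {\rm (i)} $n=2$; {\rm (ii)} $a=0$; {\rm (iii)} $n\ge3$ and
\eqref{growth} holds.
\end{Theorem}

The same authors used this result in \cite{JT2} to obtain boundary $C^{2,\alpha}$
estimates for oblique problems. It also covers the equation $\det D^2u=c_0>0$ with
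the boundary condition $D_\xi u=\beta\cdot x'+b_0$, where $\xi_n>0$. Indeed, let $A$
be a linear map with $Ae_n=\xi$ which acts on $\partial\R^n_+$ as an isometry and
satisfies $|\beta|Ae_1=\beta$. Then a positive multiple of $u(Ax)-b_0x_n$ solves a
problem of the form \eqref{problem}. For $\beta\ne0$, condition \eqref{growth}
becomes a quadratic upper bound on $\{\beta\cdot x'=0,\ x_n=0\}$.

As in \cite{JT}, the aim is to show that $v=D_nu-ax_1$ is a multiple of $x_n$. Both
functions are positive solutions of the linearized equation and vanish on the
boundary. To compare them, Jian and Tu first determine the geometry of the boundary
sections. This takes a strict convexity lemma proved by blow-up, a good shape
theorem, a perturbative boundary $C^{2,\alpha}$ theory and a uniform modulus of
convexity \cite[Sections 4--7]{JT}. They then prove a decay of oscillation for
$v/x_n$.

Two observations allow us to omit all of these steps. Normalize $u$ so that
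$u\ge u(0)=0$. First, a plane whose normal slope exceeds the Neumann data cannot touch
$u$ from below on the boundary. Measuring the set of slopes of such planes bounds
$D_nu$ on $\{u\le h\}$ directly. Second, the tilted set $\{u<sx_n\}$ is an
\emph{interior} section for every $s>0$. For a suitable sequence of levels $h$, one
such section contains, well inside it, the whole part of $\{u=h\}$ on which a lower
bound is needed. Thus the interior Harnack inequality is enough.

Several ingredients are taken from \cite{JT}: the function $v$, the barrier
$u-\frac n2x_nD_nu$, the elementary facts in Section 3, the use of \eqref{growth}
through the volume of sections, and the final reduction to dimension $n-1$. Step 2 of
Proposition \ref{normal} is a variant of \cite[Lemma 5.2]{JT}. All of these are proved
below, and no result of \cite{JT} is assumed. The count of slopes adapts the proof of
Alexandrov's maximum principle, in the spirit of \cite{C2}. The ratio $d_h^2/h$ in
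Section 5 is essentially the square of the quantity $b(h)$ in Savin's localization
theorem \cite{S1}. Estimating a solution divided by $x_n$ with barriers and the
Harnack inequality is Krylov's method \cite{K}. It was developed for the linearized
Monge-Amp\`ere equation in \cite{LS,L} under a quadratic separation hypothesis on the
boundary, which is not available here.

Section 2 lists the classical results that we use. Section 3 treats interior
smoothness, the meaning of the boundary condition, and the case $a=0$. The normal
derivative is estimated in Section 4, and Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

We write $|E|$ for Lebesgue measure and $B_r$ for the ball of radius $r$ about the
origin. A convex function solves $\det D^2u=1$ in the viscosity sense exactly when it
is a generalized (Alexandrov) solution, that is, $|\partial u(E)|=|E|$ for Borel sets
$E$; see \cite[Chapter 1]{G}. The next four results are classical and can be found in
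the books \cite{F,G}.

\begin{Lemma}[John]\label{john}
Every compact convex set $S\subset\R^n$ with non-empty interior lies in an ellipsoid
whose dilation by $1/n$ about its center lies in $S$. In particular, $S-S$ lies in a
closed ellipsoid $E$ centered at $0$ with $|E|\le(2n)^n|S|$.
\end{Lemma}

\begin{Lemma}[Caffarelli \cite{C1}; Pogorelov]\label{regular}
Let $u$ be a generalized solution of $\det D^2u=1$ in an open convex set $\Omega$. If
$l$ is a supporting affine function and $\{u=l\}$ has more than one point, then
$\{u=l\}$ has no extreme point in $\Omega$. If $u$ is strictly convex, then
$u\in C^\infty(\Omega)$.
\end{Lemma}

\begin{Lemma}[Alexandrov; Pogorelov]\label{interior}
Let $\Omega$ be open and convex with $B_1\subset\Omega\subset B_n$. Let
$\psi\in C(\overline\Omega)\cap C^\infty(\Omega)$ be convex, with $\det D^2\psi=1$ in
$\Omega$ and $\psi=0$ on $\partial\Omega$. Then
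$|\psi(x)|^n\le C(n)\operatorname{dist}(x,\partial\Omega)$, and
\[
C(n,r)^{-1}I\le D^2\psi(x)\le C(n,r)I
\quad\text{if }\operatorname{dist}(x,\partial\Omega)\ge r>0 .
\]
\end{Lemma}

\begin{Theorem}[\cite{Jo,Ca,P}; see \cite{CL} for weak solutions]\label{JCP}
A convex generalized solution of $\det D^2u=1$ in the whole space, of any dimension,
is a quadratic polynomial.
\end{Theorem}

We need the interior Harnack inequality in the following form. It is the easy case,
with constant determinant, of the theorem of Caffarelli and Guti\'errez \cite{CG}.

\begin{Lemma}\label{harnack}
Let $\Omega$ be a bounded open convex set and let $N,h>0$. Let
$\psi\in C(\overline\Omega)\cap C^\infty(\Omega)$ be convex, with
\[
\det D^2\psi=1\ \text{ and }\ \psi\ge-Nh\ \text{ in }\Omega,\qquad
\psi=0\ \text{ on }\partial\Omega .
\]
If $w\ge0$ is a smooth solution of $\psi^{ij}D_{ij}w=0$ in $\Omega$, where
$(\psi^{ij})=(D^2\psi)^{-1}$, then
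\[
w(x)\le C(n,N)\,w(y)\quad\text{for all }x,y\in\{\psi\le-h\}.
\]
\end{Lemma}

\begin{proof}
After an affine change of variables, with $\psi$ and $h$ multiplied by the same
constant, we may assume $B_1\subset\Omega\subset B_n$. Comparison with
$\frac12(|x|^2-1)$ in $B_1$ gives $\psi(0)\le-\frac12$, so $h\ge1/(2N)$. By Lemma
\ref{interior}, the convex set $\{\psi\le-h\}$ has distance at least $2r$ from
$\partial\Omega$ for some $r=r(n,N)>0$. In its $r$-neighborhood the ellipticity
constants of the equation depend only on $n$ and $N$. Now apply the Krylov--Safonov
Harnack inequality \cite[Corollary 9.25]{GT} along a chain of balls centered on the
segment from $x$ to $y$.
\end{proof}

\section{Interior strict convexity and the boundary condition}

In this section $u$ is any viscosity solution of \eqref{problem}.

\begin{Lemma}\label{volume}
Let $l$ be a supporting affine function of $u$ at a point of $\overline{\R^n_+}$, and
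let $h>0$. Then $\{x\in\overline{\R^n_+}: u\le l+h\}$ is compact and has measure at
most $C(n)h^{n/2}$. Moreover, $u$ is smooth and $D^2u>0$ in $\R^n_+$.
\end{Lemma}

\begin{proof}
Take an ellipsoid in $\{u\le l+h\}$, and turn it into a ball $B_r$ by a
volume-preserving affine map. Since $0\le u-l\le h$ in $B_r$, the subgradients of
$u-l$ in $B_{r/2}$ have length at most $2h/r$. The equation gives $r/2\le2h/r$, that
is, $r\le2\sqrt h$. Lemma \ref{john}, applied to compact convex subsets, now yields the
bound on the measure. A closed convex set with non-empty interior and finite measure
is compact.

Let $l$ support $u$ at a point of $\R^n_+$. The set $\{u=l\}$ is compact and convex,
and is not contained in $\partial\R^n_+$. It therefore has an extreme point in
$\R^n_+$, and by Lemma \ref{regular} it is a single point. So $u$ is strictly convex in
$\R^n_+$, hence smooth, and $D^2u>0$ by the equation.
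\end{proof}

\begin{Lemma}\label{boundary}
We have
\begin{equation}\label{vertical}
u(x',x_n)\ge u(x',0)+ax_1x_n\quad\text{in }\overline{\R^n_+}.
\end{equation}
The function
\[
v:=D_nu-ax_1
\]
is positive in $\R^n_+$ and extends continuously by zero to $\partial\R^n_+$. At the
origin, $u$ has a supporting affine function which does not depend on $x_n$.
\end{Lemma}

\begin{proof}
Suppose that \eqref{vertical} fails at $(y',t)$. By continuity there are
$\sigma\in\R$ and $r>0$ such that
\[
\frac{u(x',t)-u(x',0)}{t}<\sigma<ax_1\quad\text{for }|x'-y'|\le r .
\]
Let $\varphi=\sigma x_n+k|x'-y'|^2$. On each vertical segment of the cylinder
$\{|x'-y'|\le r\}\times[0,t]$, the function $u-\varphi$ is convex, and is larger at the
bottom than at the top. Its maximum over the cylinder is thus attained at a point
$(x',0)$, and $|x'-y'|<r$ if $k$ is large. The subsolution property gives
$\sigma\ge ax_1$, a contradiction. This proves \eqref{vertical}. Convexity now gives
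$v\ge0$, and $v>0$ follows because $D_nv=D_{nn}u>0$.

Let $x^k\in\R^n_+$ tend to $y\in\partial\R^n_+$. The gradients $Du(x^k)$ are bounded,
since $D_nu\ge ax_1$ and $D_eu(x)\le u(x+e)-u(x)$ for
$e=\pm e_1,\dots,\pm e_{n-1},e_n$. If $p$ is a limit point of these gradients, then
$p_n\ge ay_1$, and $u(y)+p\cdot(x-y)$ supports $u$ at $y$. The supersolution property
gives $p_n\le ay_1$. Hence $p_n=ay_1$ and $v(x^k)\to0$. The choice $y=0$ gives the last
assertion.
\end{proof}

\begin{Corollary}\label{zero}
Theorem \ref{main} holds when $a=0$.
\end{Corollary}

\begin{proof}
By Lemma \ref{boundary}, $u$ increases in $x_n$, so $\bar u(x)=u(x',|x_n|)$ is convex.
Also $D_n\bar u=0$ on $\{x_n=0\}$, so the subgradients of $\bar u$ on this hyperplane
lie in the null set $\{p_n=0\}$. Thus $\bar u$ is a generalized solution in $\R^n$, and
Theorem \ref{JCP} applies.
\end{proof}

\section{Normal derivative estimate}

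From now on $u$ is a solution of \eqref{problem}, and either $n=2$ or \eqref{growth}
holds. Subtracting the affine function given by Lemma \ref{boundary} preserves these
hypotheses, so we assume
\[
u(0)=0,\qquad u\ge0 .
\]
If $n\ge3$, we fix $K\ge1$ such that $u(0,z,0)\le K(1+|z|^2)$ for all $z\in\R^{n-2}$.
The letters $c$ and $C$ stand for positive constants which depend only on $n$, $a$ and
$K$. For $h\ge1$ put
\[
S_h=\{x\in\overline{\R^n_+}:\ u(x)\le h\},\qquad d_h=\max_{S_{2h}}x_n .
\]
The sets $S_h$ are compact and convex, and they exhaust $\overline{\R^n_+}$. At each
point of $\partial S_h$, either $x_n=0$ or $u=h$.

\begin{Proposition}\label{normal}
For every $h\ge1$,
\begin{equation}\label{estimate}
|x_1|+|D_nu|\le C\,\frac{h}{d_h}\quad\text{in }S_h .
\end{equation}
In particular, $d_h/h\to0$ as $h\to\infty$.
\end{Proposition}

\begin{proof}
By Lemmas \ref{john} and \ref{volume}, there is a closed ellipsoid $E$ centered at $0$
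with
\[
S_{2h}\subset S_{2h}-S_{2h}\subset E,\qquad |E|\le Ch^{n/2}.
\]
Write
\[
d=d_h,\qquad b=\max_{S_{2h}}|x_1|,\qquad \ell=\max\{t:\ te_n\in E\}.
\]

\textbf{Step 1: $b\le Ch/\ell$.}
For $2\le i\le n-1$, convexity gives $u(K^{-1}\sqrt h\,e_i)\le1+h\le2h$. So $E$
contains these $n-2$ points, together with $0$, $\ell e_n$ and a point with $|x_1|=b$.
The simplex which they span has measure at least $c\,b\ell h^{(n-2)/2}$. Hence
$b\ell\le Ch$. This is the only use of \eqref{growth}, and no hypothesis is needed
when $n=2$.

\textbf{Step 2: $d\le C\ell$.}
We may assume $d>4\ell$, so that $\varepsilon:=2\ell/d<\frac12$. Choose $p\in S_{2h}$
with $p_n=d$. Then $u(\varepsilon p)\le h$ by convexity. The point
$(\varepsilon p',0)$ is not in $S_{2h}$, because it differs from $\varepsilon p$ by
$2\ell e_n\notin E$. By \eqref{vertical} and Step 1,
\[
2h<u(\varepsilon p',0)\le u(\varepsilon p)+|a|\varepsilon^2bd
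\le h+\frac{4|a|b\ell^2}{d}\le h+\frac{Ch\ell}{d}.
\]
Thus $d\le C\ell$.

\textbf{Step 3: $D_nu\le Ch/\ell$ in $S_h$.}
Let $x\in S_h$ with $x_n>0$, and put $q=Du(x)$. By Step 1 we may assume $q_n>4|a|b$.
Consider the half-ellipsoid
\[
W=\{\zeta\in\R^n:\ \zeta_n>0,\ \ \zeta\cdot z\le h/3\ \text{ for all }z\in E\}.
\]
It is half of a dilation of the polar ellipsoid of $E$, and $\ell e_n\in E$. Therefore
\begin{equation}\label{W}
|W|=\frac12\Big(\frac h3\Big)^n\frac{|B_1|^2}{|E|}\ge ch^{n/2},\qquad
W\subset\Big\{0<\zeta_n\le\frac h{3\ell}\Big\}.
\end{equation}
We claim that
\begin{equation}\label{image}
\lambda q+W\subset Du(\operatorname{int}S_{2h})
\quad\text{for }\tfrac14\le\lambda\le\tfrac12 .
\end{equation}
Given $y\in\lambda q+W$, minimize $F(z)=u(z)-u(x)-y\cdot(z-x)$ over $z\in S_{2h}$. If
$u(z)=2h$, the inequality $q\cdot(z-x)\le u(z)-u(x)$ gives
\[
F(z)\ge(1-\lambda)\big(u(z)-u(x)\big)-\frac h3\ge\frac h6>0=F(x).
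\]
If $u(z)<2h$ and $z_n=0$, then $D_nF(z)=az_1-y_n\le|a|b-q_n/4<0$, so $F$ decreases as
we move vertically into $S_{2h}$. Hence the minimum is attained at an interior point,
where $Du=y$. This proves \eqref{image}.

Take $\lambda=\frac14+jh/(\ell q_n)$, where $j$ runs over the integers with
$0\le j\le\ell q_n/(4h)$. By \eqref{W}, the corresponding sets $\lambda q+W$ are
pairwise disjoint. Since $\det D^2u=1$, we obtain
\[
\frac{\ell q_n}{4h}\,ch^{n/2}\le|Du(\operatorname{int}S_{2h})|=|S_{2h}|\le Ch^{n/2}.
\]
So $q_n\le Ch/\ell$. The bound extends to $x_n=0$ by continuity.

The three steps and the lower bound $D_nu\ge-|a|b$ prove \eqref{estimate}. The last
assertion follows because $\max_{S_h}|x_1|\to\infty$.
\end{proof}

\section{Liouville theorem}

Let $L=u^{ij}D_{ij}$, where $(u^{ij})=(D^2u)^{-1}$. Then $Lu=n$. Differentiating the
equation gives $L(D_nu)=0$, and hence $L(x_nD_nu)=2u^{nj}D_{jn}u=2$. So $L$ annihilates
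$x_n$, $v$ and
\[
\Phi_h:=\frac{d_h}{h}\Big(u-\frac n2\,x_nD_nu\Big).
\]
These functions are continuous on $\overline{\R^n_+}$. The weak maximum principle on
$S_h$ holds for solutions of $Lw=0$ which are continuous up to the boundary, since
$L(w+\varepsilon u)>0$ for every $\varepsilon>0$.

By Proposition \ref{normal}, there is a constant $M=M(n,a,K)\ge1$ such that
\begin{equation}\label{M}
0\le v\le M\frac h{d_h},\qquad
\Big|\Phi_h-\frac{d_h}h\,u\Big|\le Mx_n\qquad\text{in }S_h,
\end{equation}
and
\begin{equation}\label{vanish}
\Phi_h(x)\to0\quad\text{as }h\to\infty,\ \text{ for each fixed }x .
\end{equation}
We use $\Phi_h$ once in an upper barrier and once in a lower barrier. Set
\[
\Lambda=\limsup_{h\to\infty}\frac{d_h^2}{h}.
\]

\begin{Lemma}\label{upper}
We have $\Lambda<\infty$, and $\Lambda v\le M^2x_n$ in $\R^n_+$.
\end{Lemma}

\begin{proof}
On $\partial S_h$ either $v=0$ or $u=h$. In both cases \eqref{M} gives
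\[
\frac{d_h^2}{h}\,v\le M\frac{d_h}h\,u\le M(\Phi_h+Mx_n).
\]
By the maximum principle, $(d_h^2/h)v\le M(\Phi_h+Mx_n)$ in $S_h$. Fix $x\in\R^n_+$ and
let $h\to\infty$. Both assertions follow from \eqref{vanish} and $v(x)>0$.
\end{proof}

\begin{Lemma}\label{lower}
There are numbers $t_k>0$ such that every nonnegative solution
$w\in C(\overline{\R^n_+})\cap C^\infty(\R^n_+)$ of $Lw=0$ satisfies
\begin{equation}\label{hopf}
\limsup_{k\to\infty}\frac{w(t_ke_n)}{t_k}\le C\inf_{\R^n_+}\frac{w}{x_n}.
\end{equation}
Moreover, $\Lambda>0$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: choice of the points.}
Since $\Lambda<\infty$ and $d_s$ is nondecreasing, $d_s^2/s$ is bounded for $s\ge1$. For
each integer $k\ge1$, choose $h_k\ge k$ at which this ratio is at least half of its
supremum over $[k,\infty)$. Writing $h=h_k$ and $d=d_{h_k}$, we have
\begin{equation}\label{doubling}
d_s^2\le\frac{2d^2}{h}\,s\quad\text{for all }s\ge h .
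\end{equation}
Define $t=t_k>0$ by $u(te_n)=h$. On the $x_n$-axis $v=D_nu$, so convexity and
\eqref{M} give
\begin{equation}\label{axis}
\frac ht\le v(te_n)\le M\frac hd .
\end{equation}
Thus $d/M\le t\le d$, and $te_n$ belongs to the set
\[
\Gamma=\{x:\ u(x)=h,\ \ x_n\ge d/(2M)\}.
\]

\textbf{Step 2: the Harnack inequality on $\Gamma$.}
Let
\[
\psi=u-\frac{4Mh}{d}\,x_n,\qquad \Omega=\{x\in\R^n_+:\ \psi(x)<0\}.
\]
Then $\psi\le-h$ on $\Gamma$. Since $\psi=u\ge0$ on $\partial\R^n_+$, we have $\psi=0$ on
all of $\partial\Omega$. If $x\in\Omega$ and $u(x)\ge h$, then \eqref{doubling} with
$s=u(x)$ gives
\[
x_n^2\le\frac{2d^2}h\,u(x)\le8Md\,x_n .
\]
If $u(x)\le h$, then $x_n\le d$. So $x_n\le8Md$ throughout $\Omega$, and
\[
0\le u<\frac{4Mh}{d}\,x_n\le32M^2h\quad\text{in }\Omega .
\]
It follows that $\Omega$ is bounded and $\psi\ge-32M^2h$. As $D^2\psi=D^2u$, Lemma
\ref{harnack} yields
\begin{equation}\label{cap}
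w\ge c\,w(te_n)\quad\text{on }\Gamma ,
\end{equation}
with $c$ independent of $k$ and $w$.

\textbf{Step 3: the lower barrier.}
By \eqref{M},
\[
x_n-\Phi_h\le2Mx_n-\frac dh\,u\quad\text{in }S_h .
\]
The right side is nonpositive on $\partial S_h\setminus\Gamma$, and is at most
$2Md\le2M^2t$ on $\Gamma$. In view of \eqref{cap} and $w\ge0$, the inequality
\[
\frac{w(te_n)}{t}\,(x_n-\Phi_h)\le Cw
\]
holds on $\partial S_h$, and hence in $S_h$. Fix $x\in\R^n_+$ and let $k\to\infty$. By
\eqref{vanish}, the left side of \eqref{hopf} is at most $Cw(x)/x_n$. This proves
\eqref{hopf}.

Finally, \eqref{axis} and $t\le d$ give $h_k/d_{h_k}^2\le v(t_ke_n)/t_k$. The right side
is bounded in $k$, by \eqref{hopf} with $w=v$. Hence $\Lambda>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Case (ii) is Corollary \ref{zero}. In cases (i) and (iii), Lemmas \ref{upper} and
\ref{lower} show that $0<v/x_n\le M^2/\Lambda<\infty$. Let $m_-$ and $m_+$ be the
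infimum and the supremum of $v/x_n$ in $\R^n_+$. The functions
\[
w_-=v-m_-x_n,\qquad w_+=m_+x_n-v
\]
are nonnegative solutions of $Lw=0$, and $\inf w_\pm/x_n=0$. By \eqref{hopf},
\[
m_+-m_-=\frac{w_-(t_ke_n)+w_+(t_ke_n)}{t_k}\longrightarrow0 .
\]
Therefore $v=mx_n$ for a constant $m>0$. Integrating in $x_n$, we find
\[
u(x)=g(x')+\frac m2\Big(x_n+\frac am\,x_1\Big)^2,\qquad
g(x'):=u(x',0)-\frac{a^2}{2m}\,x_1^2 .
\]
Setting $x_n=1$ shows that $g$ is smooth. The shear $x\mapsto(x',x_n+ax_1/m)$ has
determinant one, so $D^2g>0$ and $m\det D^2g=1$ in $\R^{n-1}$. Theorem \ref{JCP}, which
is trivial in dimension one, applies to $m^{1/(n-1)}g$. Thus $g$ is a quadratic
polynomial, and so is $u$.
\end{proof}

\end{document}
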